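\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqm}{\mathbb F_{q^m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}

\title{The maximum rank of clubs in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $i$-club is a linear set with one point of weight $i$ and no other point of weight larger than one. Mannaert, Santonastaso and Zullo bounded the rank of an $i$-club of $\PG(k-1,q^m)$ by $km/2$ when $i\le m/2$ and by $(k-1)m/2+i$ when $i\ge m/2$, and asked how accurate the first bound is. We prove that, for all $q$, $m$ and $i$, the integer part of their bound is the exact maximum rank once $k$ exceeds an explicit threshold independent of $q$. Along the way we construct scattered linear sets of rank $(km-1)/2$ for every $q$, every odd $m\ge3$ and every odd $k\ge 6m-3$. On the projective line, by contrast, the bound can be improved. We determine all pairs $(m,i)$ for which $\PG(1,2^m)$ contains an $i$-club of rank $m$, and hence all types of translation KM-arcs. None of them has $2\le i<m/2$, and the same holds when $m$ is prime and $q$ is large.
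\end{abstract}

\maketitle

\section{Introduction}

Many questions on blocking sets, arcs and rank-metric codes come down to deciding how large a linear set can be when the weights of its points are prescribed. Given an $\fq$-subspace $U$ of $\fqm^k$, the \emph{linear set} of \emph{rank} $\dim_{\fq}(U)$ defined by $U$ is
\[
L_U=\{\la u\ra_{\fqm}\colon u\in U\setminus\{0\}\}\subseteq\PG(k-1,q^m),
\]
and the \emph{weight} of a point $\la v\ra_{\fqm}$ is $\dim_{\fq}(U\cap\la v\ra_{\fqm})$. The set $L_U$ is \emph{scattered} if each of its points has weight one. It is an \emph{$i$-club} if one point, the \emph{head}, has weight $i$ and the others have weight one. Thus a $1$-club is a scattered linear set.

Blokhuis and Lavrauw \cite{BL} proved that a scattered linear set has rank at most $km/2$, and this value is reached when $km$ is even \cite{BL,BBL,BGMP,CMPZ}. For $km$ odd, the rank $(km-1)/2$ seems to have been known only for small $m$; see \cite{BCMT,LLMT}. Recent constructions through auxiliary fields give many optimal $h$-scattered and evasive subspaces in large dimension \cite{GN,Gia}.

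Clubs go back to Fancsali and Sziklai \cite{FS}. De Boeck and Van de Voorde \cite{DV16} showed that $i$-clubs of rank $m$ in $\PG(1,2^m)$ are equivalent to translation KM-arcs of type $2^i$ in $\PG(2,2^m)$. They later proved that $\PG(1,q^5)$ has no $2$-club of rank $5$ \cite{DV22}, and it was asked in \cite[Section 9]{NPSZ} whether this extends to every $m\ge5$. For recent developments see \cite{SZZ,MNV}. In arbitrary dimension, the main theorem of Mannaert, Santonastaso and Zullo \cite{MSZ} says that the rank of an $i$-club of $\PG(k-1,q^m)$ is at most
\[
\nu(k,m,i)=\begin{cases}\lfloor km/2\rfloor&\text{if } i\le m/2,\\ \lfloor (k-1)m/2\rfloor+i&\text{if } i\ge m/2.\end{cases}
\]
They obtained equality for $i\ge m/2$, $k\ge3$ and $(k-1)m$ even. Their constructions have rank $(k-1)m/2+i$, so they left the range $i<m/2$ open, and suggested that the bound may not be optimal there.

Our first result determines the maximum rank for all $q$, $m$ and $i$ in large dimension.

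\begin{theorem}\label{th:main}
Let $q$ be a prime power, $m\ge2$ and $1\le i\le m$. Put $k_0=6m-2$ if $i=1$ or $i\ge m/2$. If $2\le i<m/2$, put
\[
k_0=40\,i^4m\,\min\{(2i+1)^h,\ qh\},\quad\text{where}\quad
h=\begin{cases}2&\text{if $m$ is even},\\ \min\left\{i,\ 2\sqrt m,\ \frac{2m}{m-2i}\right\}&\text{if $m$ is odd}.\end{cases}
\]
For every $k\ge k_0$, the maximum rank of an $i$-club in $\PG(k-1,q^m)$ is exactly $\nu(k,m,i)$.
\end{theorem}

The threshold is bounded independently of $q$. It is linear in $m$ for fixed $i$, and polynomial in $m$ if $m$ is even, if $q$ is fixed, or if $i/m$ stays away from $1/2$. Our second result shows that the theorem would be false without a hypothesis on $k$.

\begin{theorem}\label{th:line}
Let $2\le i\le m-1$.
\begin{itemize}
\item[(i)] There is an $i$-club of rank $m$ in $\PG(1,2^m)$ if and only if $m-i=2$, or $m-i$ divides $m$, or $m-i+1$ divides $m$.
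\item[(ii)] Let $i<m/2$. If $q=2$, or if $m$ is prime and $q\ge 8m^{13/3}$, then every $i$-club of $\PG(1,q^m)$ has rank at most $m-1=\nu(2,m,i)-1$.
\end{itemize}
\end{theorem}

The examples in (i) come from \cite{DV16}; what is new is that no other parameters occur. In particular, the question of \cite{NPSZ} has a positive answer for $q=2$.

Section \ref{sec:prel} states the results we use, and Section \ref{sec:gen} collects basic facts on clubs. In Section \ref{sec:bound} we prove Theorem \ref{th:line}. Section \ref{sec:constr} contains the constructions and the proof of Theorem \ref{th:main}. Section \ref{sec:codes} gives an application to rank-metric codes, and the last section describes what remains open.

\section{Preliminaries}\label{sec:prel}

Throughout, $m\ge2$ and $\Omega=\fqm\setminus\fq$. Subspaces and dimensions are over $\fq$ unless another field is named. Powers of vectors are taken coordinatewise.

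\subsection{Linear sets}
For a nonzero $u\in U$, the point $\la u\ra_{\fqm}$ has weight larger than one exactly when $\lambda u\in U$ for some $\lambda\in\Omega$. We use this criterion constantly.

\begin{theorem}(see \cite{BL,BBL,BGMP,CMPZ})\label{th:even}
If $k\ge2$ and $km$ is even, then $\PG(k-1,q^m)$ contains a scattered linear set of rank $km/2$.
\end{theorem}

\subsection{Dickson matrices}
If $x_1,\dots,x_r\in\fqm$ are $\fq$-independent, then the Moore matrix $(x_l^{q^j})_{0\le j<r,\,1\le l\le r}$ is invertible. Every $\fq$-linear map of $\fqm$ can be written uniquely as $f(x)=\sum_{j\in\Z_m}a_jx^{q^j}$. Its \emph{Dickson matrix}
\[
A_f=\big(a_{l-j}^{q^j}\big)_{j,l\in\Z_m}
\]
has the same determinant as $f$. The transpose of $A_f$ is $A_{\hat f}$, where $\hat f$ is the adjoint of $f$ for the trace form. We write $U_f=\{(x,f(x))\colon x\in\fqm\}$. The subspaces $U_f$ and $U_{\hat f}$ are orthogonal complements for the form $((x,y),(x',y'))\mapsto\mathrm{Tr}_{q^m/q}(xy'-x'y)$.

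Let $A[I,J]$ denote the submatrix of an $m\times m$ matrix $A$ with rows in $I$ and columns in $J$. The matrix $A$ is \emph{irreducible} if $A[I,I^c]\ne0$ for every nonempty proper set $I$ of indices. A \emph{cut} of $A$ is a set $I$ with $2\le|I|\le m-2$ such that both $A[I,I^c]$ and $A[I^c,I]$ have rank at most one.

\begin{theorem}(see \cite{Loe})\label{th:loewy}
Let $A$ and $B$ be $m\times m$ matrices over a field, $m\ge4$, with equal corresponding principal minors. If $A$ is irreducible and has no cut, then $B=\Delta^{-1}A\Delta$ or $B=\Delta^{-1}A^T\Delta$ for an invertible diagonal matrix $\Delta$.
\end{theorem}

\subsection{Further tools}

\begin{theorem}(see \cite[Chapter 13]{MS})\label{th:RM}
If a polynomial function $\F_2^m\to\F_2$ of degree at most $m-i$ is nonzero at exactly $2^i$ points, then these points form an affine subspace.
\end{theorem}

For subspaces $M,R$ of $\fqm$, let $MR$ be the span of the products $xy$ with $x\in M$ and $y\in R$.

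\begin{theorem}(see \cite{HLX})\label{th:kneser}
Let $M,R$ be nonzero subspaces of $\fqm$ and let $K$ be the subfield $\{c\in\fqm\colon cMR\subseteq MR\}$. Then $\dim MR\ge\dim M+\dim R-\dim K$.
\end{theorem}

\begin{theorem}(see \cite[Theorem 5.2]{CM})\label{th:CM}
An absolutely irreducible polynomial of degree $\delta$ in $\fq[Y_1,\dots,Y_m]$ has at least $q^{m-1}-(\delta-1)(\delta-2)q^{m-3/2}-5\delta^{13/3}q^{m-2}$ zeros in $\fq^m$.
\end{theorem}

\begin{theorem}(see \cite{Rad})\label{th:rado}
Let $V_0,\dots,V_{r-1}$ be subspaces of a vector space over any field. If $\sum_{j\in J}V_j$ has dimension at least $|J|$ for every set $J$ of indices, then there are linearly independent vectors $v_0\in V_0,\dots,v_{r-1}\in V_{r-1}$.
\end{theorem}

\section{Generalities on clubs}\label{sec:gen}

We first record the known examples on the line.

\begin{theorem}(see \cite[Lemma 2.12 and Theorem 3.6]{DV16})\label{th:known}
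Let $2\le i\le m-1$. There is an $i$-club of rank $m$ in $\PG(1,q^m)$ if $i\in\{m-1,m-2\}$, and also if $i\in\{m-r,m-r+1\}$ for a divisor $r$ of $m$ with $1<r<m$.
\end{theorem}

The next lemma is from \cite[Section 3]{MSZ}.

\begin{lemma}\label{le:sum}
If $U_1\subseteq\fqm^{k_1}$ defines an $i$-club and $U_2\subseteq\fqm^{k_2}$ defines a scattered linear set, then $U_1\oplus U_2\subseteq\fqm^{k_1+k_2}$ defines an $i$-club.
\end{lemma}
\begin{proof}
If $(u_1,u_2)$ and $\lambda(u_1,u_2)$ lie in $U_1\oplus U_2$ for some $\lambda\in\Omega$, then $u_2=0$.
\end{proof}

Let $L_U$ be an $i$-club with head $\la v\ra_{\fqm}$. Then $U\cap\la v\ra_{\fqm}=Sv$ for an $i$-dimensional subspace $S$ of $\fqm$, which we call the \emph{head space}. Since all other points have weight one,
\begin{equation}\label{eq:head}
U\cap\lambda U=(S\cap\lambda S)v\qquad\text{for all }\lambda\in\Omega.
\end{equation}

A linear set of rank $m$ in $\PG(1,q^m)$ has fewer than $q^m+1$ points. If it is a club, we may therefore choose coordinates so that its head is $\la(1,0)\ra_{\fqm}$ and it misses $\la(0,1)\ra_{\fqm}$. Then $U=U_f$ for some $f$, and $S=\ker f$. We always use these coordinates on the line.

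\section{Bounds on the rank of an $i$-club}\label{sec:bound}

The general bound was obtained in \cite{MSZ} from the MacWilliams identities. We include a short direct proof that covers both parities.

\begin{proposition}\label{prop:bound}
An $i$-club of $\PG(k-1,q^m)$ has rank $n\le\nu(k,m,i)$.
\end{proposition}
\begin{proof}
By \eqref{eq:head}, $2n-km\le\dim(S\cap\lambda S)$ for every $\lambda\in\Omega$. If $i\le m/2$, there are at most $(q^i-1)^2<q^m-1$ quotients of nonzero elements of $S$, and they include $\fq^*$. So $S\cap\lambda S=0$ for some $\lambda\in\Omega$. If $m/2<i<m$, the same argument applied to the trace dual of $S$ gives $\lambda\in\Omega$ with $S+\lambda S=\fqm$, that is, $\dim(S\cap\lambda S)=2i-m$. If $i=m$, this equality holds for every $\lambda\in\Omega$.
\end{proof}

\subsection{The projective line for $q=2$}

We will show that a club of rank $m$ in $\PG(1,2^m)$ is fixed, as a point set, by a group of $2^i$ translations. We then pass from the point set to the subspace by comparing principal minors of Dickson matrices. This way of comparing two subspaces with the same linear set is taken from Pepe \cite{Pep}, whose exceptional examples have the shape described in the next lemma.

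\begin{lemma}\label{le:cut}
Let $U=U_f$ define an $i$-club in $\PG(1,q^m)$ with $2\le i\le m-2$. Then $A=A_f$ is irreducible. If $A$ has a cut, then there are a divisor $r$ of $m$ with $1<r<m$ and $\F_{q^r}$-subspaces $U_0,U_1$ of $\fqm^2$ such that
\[
U_0\subseteq U\subseteq U_1,\qquad \dim_{\fq}U_0=m-r,\qquad\dim_{\fq}U_1=m+r.
\]
\end{lemma}
\begin{proof}
Suppose $A[I,I^c]=0$ for a nonempty proper subset $I$ of $\Z_m$. Then $I+e=I$ whenever $a_e\ne0$, so these $e$ lie in a proper subgroup. Hence $f$ is linear over a field larger than $\fq$. This is impossible because $L_U$ has points of weight one. So $A$ is irreducible.

Let $N_I$ be the $\fqm$-space of the vectors $\xi\in\fqm^m$ such that $\xi$ and $A\xi$ are supported on $I$. Then $\rk A[I^c,I]=|I|-\dim_{\fqm}N_I$. Since $N_I\cap N_J=N_{I\cap J}$ and $N_I+N_J\subseteq N_{I\cup J}$, this rank is a submodular function of $I$. The same holds for $\rk A[I,I^c]$, by transposition. Let $\mathcal F$ be the family of nonempty proper subsets for which both ranks equal one. It is closed under complements, and under translations because $A_{j+1,l+1}=A_{j,l}^q$. Submodularity and irreducibility give
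\begin{equation}\label{eq:cross}
I,J\in\mathcal F,\quad I\cap J\ne\emptyset,\quad I\cup J\ne\Z_m\quad\Longrightarrow\quad I\cap J,\ I\cup J\in\mathcal F.
\end{equation}

Assume that $A$ has a cut. Take $I\in\mathcal F$ of least size subject to $|I|\ge2$, with $0\in I$. Then $|I|\le m/2$. If every translate of $I$ equals $I$ or is disjoint from it, then $I$ is a subgroup. Otherwise some translate $J\ne I$ meets $I$. Applying \eqref{eq:cross} to $I,J$ and to $I,J^c$ shows that $I\cap J$ and $I\setminus J$ belong to $\mathcal F$. By minimality both are singletons, so $I=\{0,e\}$. If $e$ does not generate $\Z_m$, repeated use of \eqref{eq:cross} on the sets $\{je,(j+1)e\}$ shows that the subgroup generated by $e$ lies in $\mathcal F$. So $\mathcal F$ contains either a pair $\{0,e\}$ with $\gcd(e,m)=1$, or a subgroup $r\Z_m$ with $r\mid m$ and $1<r<m$.

For $\xi\in\fqm^m$ put $g_\xi(x)=\sum_j(\xi_jx)^{q^{-j}}$. A direct computation gives $f\circ g_\xi=g_{A\xi}$. Hence $\xi\mapsto(g_\xi,g_{A\xi})$ is a bijection onto the set of $\fq$-linear maps $\fqm\to U$.

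\textbf{Case 1:} $\{0,e\}\in\mathcal F$ with $\gcd(e,m)=1$. A nonzero element of $N_{\{0,e\}}$ gives $v,v'\in\fqm^2$, not both zero, with $xv+x^{q^{-e}}v'\in U$ for all $x\in\fqm$. If $v,v'$ are $\fqm$-independent, these vectors fill $U$, and $L_U$ is scattered. If not, they form a subspace of dimension at least $m-1$ inside one point. Both conclusions contradict $2\le i\le m-2$.

\textbf{Case 2:} $I=r\Z_m\in\mathcal F$. Let $U_0$ be the largest $\F_{q^r}$-subspace contained in $U$. The bijection identifies $N_I$ with the set of $\F_{q^r}$-linear maps $\fqm\to U_0$. Thus $|U_0|^{m/r}=q^{m(m/r-1)}$, and $\dim U_0=m-r$. The same argument for $A^T$ gives an $\F_{q^r}$-subspace of $U_{\hat f}$ of dimension $m-r$ over $\fq$. Its orthogonal complement is the required $U_1$.
\end{proof}

\begin{lemma}\label{le:transl}
Let $q=2$ and let $U=U_f$ define an $i$-club with head space $S=\ker f$, where $2\le i\le m-2$. Put $R=f(\F_{2^m})$. If $A_f$ has no cut, then there is a subspace $M_0$ of $\F_{2^m}$ with $\dim M_0\ge i-1$ and $M_0R\subseteq S$.
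\end{lemma}
\begin{proof}
Let $M=\{a\in\F_{2^m}\colon\la(a,1)\ra\notin L_U\}$. We have $0\in M$, and $|M|=2^i$ because $|L_U|=2^m-2^i+1$. The indicator function of $M$ is the determinant over $\F_2$ of the map $x\mapsto x+af(x)$. In a basis containing a basis of $S$, the matrix of this map has $i$ constant columns, and its other columns are affine in $a$. So the indicator has degree at most $m-i$, and $M$ is a subspace by Theorem \ref{th:RM}.

For $a\in M$, the map $\tau_a(x,y)=(x+ay,y)$ therefore preserves $L_U$. So $\tau_aU=U_g$ for some $g$, and $L_{U_g}=L_{U_f}$. For $y\in\F_{2^m}$, the determinant of $x\mapsto f(x)+yx$ is $0$ if $\la(1,y)\ra\in L_U$ and is $1$ otherwise. The same is true for $g$. This determinant equals
\[
\sum_{I\subseteq\{0,\dots,m-1\}}\det A_f[I^c,I^c]\ y^{\sum_{j\in I}2^j},
\]
a polynomial in $y$ of degree less than $2^m$. Hence $A_f$ and $A_g$ have equal principal minors.

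By Theorem \ref{th:loewy}, $A_g=\Delta^{-1}A\Delta$ with $A\in\{A_f,A_{\hat f}\}$ and $\Delta=\mathrm{diag}(\Delta_j)$. As $A$ and $A_g$ are Dickson matrices, $\Delta_j^2/\Delta_{j+1}=\Delta_l^2/\Delta_{l+1}$ whenever $A_{j,l}\ne0$. By irreducibility this ratio does not depend on $j$. After dividing $\Delta$ by it, we have $\Delta_j=c^{2^j}$ for some $c\neq0$. Thus $\tau_aU$ is $c^{-1}U_f$ or $c^{-1}U_{\hat f}$.

So, up to scalar multiples, the orbit of $U$ under $M$ has at most two elements. The stabilizer $M_0$ of $U$ up to scalar multiples therefore has dimension at least $i-1$. Let $a\in M_0$, say $\tau_aU=cU$. Since $\tau_a^2=1$, we get $c^2U=U$. As $L_U$ has a point of weight one, $c=1$. Hence $(af(x),0)=\tau_a(x,f(x))-(x,f(x))\in U$ for all $x$, that is, $aR\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}(i)]
The conditions are sufficient by Theorem \ref{th:known}. Conversely, let $U=U_f$ define an $i$-club, and suppose that $s=m-i\ge3$. We show by induction on $m$ that $s$ or $s+1$ divides $m$.

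\textbf{Case 1:} $A_f$ has no cut. Take $M_0$ and $R$ from Lemma \ref{le:transl}, so that $\dim R=s$. Let $\Pi=M_0R\subseteq S$, and let $K=\F_{2^r}$ be the field $\{c\colon c\Pi\subseteq\Pi\}$. Since $\Pi=M_0(KR)$, Theorem \ref{th:kneser} gives
\[
i\ge\dim\Pi\ge i-1+\dim KR-r.
\]
Hence $3\le s\le\dim KR\le r+1$. So $r\ge2$, and since $r$ divides $\dim KR$ we get $\dim KR=r$ and $s\le r$. Now $m-\dim\Pi\in\{s,s+1\}$ is a positive multiple of $r$ smaller than $2r$. Therefore $r\in\{s,s+1\}$, and $r$ divides $m$.

\textbf{Case 2:} $A_f$ has a cut. Take $r$, $U_0$ and $U_1$ from Lemma \ref{le:cut}, and put $K=\F_{2^r}$. Each nonzero vector of $U_0$ spans a point of weight larger than one. So $U_0=S_0\times\{0\}$, where $S_0\subseteq S$ is a $K$-hyperplane of $\F_{2^m}$, and $j=\dim S/S_0=r-s$. If $j\le1$ we are done.

If $j\ge2$, then $U_1$ contains $KS\times\{0\}=\F_{2^m}\times\{0\}$. The subspace $U/U_0$ of $U_1/U_0\cong K^2$ has dimension $r$, and the point $(\F_{2^m}\times\{0\})/U_0$ has weight $j$ in it. If $u\in U$ is outside the head and $cu\in U$ with $c\in K$, then $c\in\F_2$. Hence $U/U_0$ defines a $j$-club of rank $r$ in $\PG(1,2^r)$, with $r-j=s$. By induction, $s$ or $s+1$ divides $r$, and so divides $m$.
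\end{proof}

The correspondence of \cite[Section 2]{DV16} now gives the following.

\begin{corollary}
Let $2\le i\le m-1$. A translation KM-arc of type $2^i$ exists in $\PG(2,2^m)$ if and only if $m-i=2$, or $m-i$ divides $m$, or $m-i+1$ divides $m$.
\end{corollary}

\subsection{The projective line for $m$ prime}

\begin{proof}[Proof of Theorem \ref{th:line}(ii)]
By Proposition \ref{prop:bound}, we only need to exclude rank $m$. Note that $m\ge5$ and $m/2<m-i<m-i+1<m$. So the case $q=2$ follows from (i).

Let $m$ be prime and $q\ge8m^{13/3}$, and suppose that $U_f$ defines an $i$-club. Put
\[
D(X_0,\dots,X_{m-1})=\det\big((X_l-X_j)(A_f)_{j,l}\big)_{j,l\in\Z_m}.
\]
Then $D(\lambda,\lambda^q,\dots,\lambda^{q^{m-1}})$ is the determinant of $x\mapsto f(\lambda x)-\lambda f(x)$. By \eqref{eq:head}, it vanishes exactly when $\lambda$ is zero or a quotient of nonzero elements of $S$. The number of such $\lambda$ is at most
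\begin{equation}\label{eq:few}
1+\frac{(q^i-1)^2}{q-1}\le2q^{2i-1}\le2q^{m-2}.
\end{equation}
In particular $D\ne0$. The polynomial $D$ is homogeneous of degree $m$, has degree at most two in each variable, and does not change when the same constant $c$ is added to all variables.

Let $G$ be an irreducible factor of $D$ over $\overline{\F}_q$. Every factor of $D$ is homogeneous. The polynomial $G(X_0+c,\dots,X_{m-1}+c)$ is a factor of $D$ with leading form $G$, so it equals $G$. Let $\varphi$ be the automorphism that raises coefficients to the $q$-th power and sends $X_j$ to $X_{j+1}$. It fixes $D$. Let $r\ge1$ be least such that $\varphi^r(G)$ is proportional to $G$. Then $G\,\varphi(G)\cdots\varphi^{r-1}(G)$ divides $D$. Write $g_j=\deg_{X_j}G$.

\textbf{Case 1:} $m\mid r$. Then $\sum_jg_j\le2$. Being homogeneous and translation invariant, $G$ is proportional to $X_a-X_b$ for some $a\ne b$. By degrees, $D$ is proportional to $\prod_j(X_{a+j}-X_{b+j})$. As $m$ is prime, this product vanishes at no $\lambda\in\Omega$, which contradicts $i\ge2$.

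\textbf{Case 2:} $m\nmid r$. The sequence $(g_j)$ has period $r$, so it is constant, and $rg_0\le2$. If $r=2$, then $G\varphi(G)$ has degree two in every variable. It is then proportional to $D$, and $m=2\deg G$ is even, a contradiction. So $r=1$.

Fix a basis $e_1,\dots,e_m$ of $\fqm$ and make the invertible substitution $X_j=\sum_le_l^{q^j}Y_l$. The map $\varphi$ fixes each $Y_l$. So a scalar multiple of $G$ is an absolutely irreducible polynomial in $\fq[Y_1,\dots,Y_m]$, of degree at most $m$. Its zeros $y\in\fq^m$ give distinct elements $\lambda=\sum_ly_le_l$ counted in \eqref{eq:few}. Theorem \ref{th:CM} yields
\[
q\le m^2\sqrt q+5m^{13/3}+2\le\Big(\frac1{\sqrt8}+\frac58\Big)q+2<0.98\,q+2,
\]
which is false because $q>100$.
\end{proof}

\section{Constructions}\label{sec:constr}

We first build scattered linear sets for $km$ odd, which settles the cases $i=1$ and $i\ge m/2$. We then build clubs of rank $km/2$ with an arbitrary head space of dimension at most $m/2$.

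\subsection{Scattered linear sets for $km$ odd}

Let $m\ge3$ be odd and $d=(3m-1)/2$. Fix injective $\fq$-linear maps $\phi\colon\fqm\to\F_{q^d}$ and $\psi\colon\F_{q^d}^2\to\fqm^3$. As $m$ is odd, the maps $t\mapsto t^{q^{2j}}$ with $0\le j<m$ are all the automorphisms of $\fqm$ over $\fq$. Hence there are $\fq$-linear maps $a_j\colon\F_{q^d}\to\fqm^3$ such that
\begin{equation}\label{eq:aj}
\psi\big(\phi(t)x,\ \phi(t)^qx\big)=\sum_{j=0}^{m-1}\big(t\,a_j(x)\big)^{q^{2j}}\qquad(t\in\fqm,\ x\in\F_{q^d}).
\end{equation}

\begin{theorem}\label{th:odd}
For $x\in\F_{q^d}$ and $z_1,\dots,z_{m-1}\in\fqm^3$, put $z_0=z_m=0$ and
\[
u(x,z)=(z_1,\dots,z_{m-1},y_0,\dots,y_{m-1}),\qquad y_j=a_j(x)+z_j^{1/q}+z_{j+1}^q.
\]
These vectors define a scattered linear set of rank $(km-1)/2$ in $\PG(k-1,q^m)$, where $k=6m-3$.
\end{theorem}
\begin{proof}
The parameters $(x,z)$ range over a space of dimension $d+3m(m-1)=(km-1)/2$. We show that $u(x',z')=\lambda u(x,z)$ with $\lambda\in\Omega$ forces $(x,z)=0$. This proves both that $u$ is injective and that its image is scattered.

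The order of $\fqm^*/\fq^*$ is congruent to $1$ modulo $q+1$. So there is $t\in\fqm^*$ such that $\delta=t^{q+1}(\lambda^q-\lambda)$ lies in $\fq^*$. With $t'=\lambda t$ we have
\[
t\,t'^q-t'\,t^q=\delta,\qquad t\,t'^{1/q}-t'\,t^{1/q}=-\delta.
\]
Write $z_j=t\zeta_j$, so that $z'_j=t'\zeta_j$. The equation $ty_j'=t'y_j$ becomes
\begin{equation}\label{eq:tele}
t\,a_j(x')-t'a_j(x)=\delta\big(\zeta_j^{1/q}-\zeta_{j+1}^q\big)\qquad(0\le j<m).
\end{equation}
Raise \eqref{eq:tele} to the power $q^{2j}$ and sum over $j$. The right-hand side telescopes to zero. By \eqref{eq:aj} and the injectivity of $\psi$,
\[
\phi(t)x'=\phi(t')x,\qquad\phi(t)^qx'=\phi(t')^qx.
\]
Since $\phi(t)$ and $\phi(t')$ are $\fq$-independent, $x=x'=0$. Now \eqref{eq:tele} and $\zeta_0=0$ give $\zeta_j=0$ for all $j$.
\end{proof}

Together with Theorem \ref{th:even} and Lemma \ref{le:sum}, this gives the following.

\begin{corollary}\label{cor:scat}
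For every $q$, every $m\ge2$ and every $k\ge6m-3$, there is a scattered linear set of rank $\lfloor km/2\rfloor$ in $\PG(k-1,q^m)$.
\end{corollary}

\subsection{Clubs from families of linear maps}

We now design $U$ so that the equation $u'=\lambda u$ carries out a prescribed computation on the pair $(u,u')$. Encoding a computation in a linear system is a classical idea; see \cite{Val}.

Bold letters denote pairs $\bx=(x,x')\in V^2$ of vectors of an $\fq$-space $V$. An $\fq$-linear map $V\to W$ acts on pairs componentwise, and we call such a map \emph{constant}. For $\lambda\in\Omega$ define $P_\lambda\colon\fqm^2\to\fqm^2$ by
\[
P_\lambda(w,w')=\frac{w'-\lambda w}{\lambda^q-\lambda}\,(1,\lambda^q).
\]
This is the projection with kernel $\ell_\lambda=\la(1,\lambda)\ra_{\fqm}$ and image $\la(1,\lambda^q)\ra_{\fqm}$. Therefore
\begin{equation}\label{eq:gate}
\bz=P_\lambda\bw\quad\Longleftrightarrow\quad\bw-\bz\in\ell_\lambda\ \text{ and }\ \bz^{1/q}\in\ell_\lambda.
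\end{equation}

Fix a subspace $S$ of $\fqm$ with basis $s_1,\dots,s_i$, where $2\le i\le m/2$. Define $\varepsilon_j\colon\fqm^i\to\fqm$ by $\varepsilon_j(x)=\sum_ls_l^{q^j}x_l$, so that $\varepsilon_0$ maps $\fq^i$ bijectively onto $S$. Put
\[
H_\lambda=\{\bx\in(\fq^i)^2\colon P_\lambda\varepsilon_0(\bx)=0\},\qquad E_\lambda=(\fq^i)^2/H_\lambda,\qquad r_\lambda=\dim E_\lambda.
\]
The map $(x,x')\mapsto\varepsilon_0(x')-\lambda\varepsilon_0(x)$ identifies $E_\lambda$ with $S+\lambda S$. Thus $r_\lambda=2i-\dim(S\cap\lambda S)$.

\begin{definition}
A family $\Phi=(\Phi_\lambda)_{\lambda\in\Omega}$ of maps $V^2\to W^2$ has \emph{cost} at most $N$ if there are constant maps $a_j\colon V\times\fqm^{j-1}\to\fqm$ and $b\colon V\times\fqm^N\to W$, independent of $\lambda$, such that
\[
\Phi_\lambda(\bx)=b(\bx,\bz_1,\dots,\bz_N),\quad\text{where}\quad\bz_j=P_\lambda\,a_j(\bx,\bz_1,\dots,\bz_{j-1})\quad(1\le j\le N).
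\]
It is \emph{adapted} of cost at most $N$ if, in addition, $V=\fq^i$, $a_1=\varepsilon_0$, and $a_2,\dots,a_N,b$ do not involve $\bx$.
\end{definition}

So the cost counts applications of $P_\lambda$, while constant maps and the reuse of intermediate results are free. Costs are subadditive under sums and compositions. A computation whose input is fed only to adapted families is adapted, because these families can share their first step. An adapted family vanishes on $H_\lambda$.

\begin{proposition}\label{prop:realize}
Let $B$ be an adapted family of maps $(\fq^i)^2\to(\fq^i)^2$ of cost at most $N$, such that $\ker B_\lambda=H_\lambda$ for every $\lambda\in\Omega$. Then $\PG(2N-1,q^m)$ contains an $i$-club of rank $mN$ with head space $S$.
\end{proposition}
\begin{proof}
Let $a_1,\dots,a_N,b$ compute $B$. For $x\in\fq^i$ and $z\in\fqm^N$ put
\[
u(x,z)=\big(\varepsilon_0(x)-z_1,\ z_1^{1/q},\ a_2(z_1)-z_2,\ z_2^{1/q},\ \dots,\ a_N(z_1,\dots,z_{N-1})-z_N,\ z_N^{1/q}\big),
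\]
and let $U=\{u(x,z)\colon b(z)=0\}$. The map $u$ is injective and $b$ takes values in $\fq^i$, so $\dim U\ge mN$. With $v=(1,0,\dots,0)$ we have $U\cap\la v\ra_{\fqm}=Sv$.

Suppose that two vectors of $U$ satisfy $u(x',z')=\lambda u(x,z)$ with $\lambda\in\Omega$. Put $\bx=(x,x')$ and $\bz_j=(z_j,z_j')$. By \eqref{eq:gate}, $\bz_1,\dots,\bz_N$ are the intermediate results in the computation of $B_\lambda(\bx)$. Hence $B_\lambda(\bx)=(b(z),b(z'))=0$, and $\bx\in H_\lambda$. So $\bz_1=0$, and then $\bz_j=0$ for every $j$. Thus $u(x,z)\in Sv$, and $L_U$ is an $i$-club. Its rank is exactly $mN$ by Proposition \ref{prop:bound}.
\end{proof}

\subsection{Clubs with a prescribed head space}

It remains to find such a family $B$. We work first over $\fqm$ and then descend to $\fq$. We identify $(\fqm^i)^2$ with $(\fq^i)^2\otimes_{\fq}\fqm$ and also with $\fqm^i\otimes_{\fqm}\fqm^2$. A bar denotes the map induced on $E_\lambda$ or on $E_\lambda\otimes\fqm$.

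Given column vectors $\theta_0,\dots,\theta_{2i-1}\in\fqm^i$, and regarding $\varepsilon_j$ as a row vector, define $\fqm$-linear maps of $(\fqm^i)^2$ by
\[
X_\lambda=\sum_{j=0}^{2i-1}\theta_j\varepsilon_j\otimes P_{\lambda^{q^j}},\qquad X_\lambda^*=\sum_{j=0}^{2i-1}(\theta_j\varepsilon_j)^T\otimes\big(1-P_{\lambda^{q^j}}\big).
\]
We have $P_{\lambda^{q^j}}(\bw)=\big(P_\lambda(\bw^{q^{-j}})\big)^{q^j}$, and each matrix $\theta_j\varepsilon_j$ has rank at most one. So $X$ and $X^*$ have cost at most $2i$. For $\bx\in(\fq^i)^2$ we have $X_\lambda\bx=\sum_j\theta_j\otimes(P_\lambda\varepsilon_0(\bx))^{q^j}$. Hence the restriction of $X$ to $(\fq^i)^2$ is adapted, and $X_\lambda$ vanishes on $H_\lambda\otimes\fqm$.

\begin{lemma}\label{le:X}
The vectors $\theta_j$ can be chosen so that $\overline X_\lambda$ is invertible for every $\lambda\in\Omega$.
\end{lemma}
\begin{proof}
Fix $\lambda$ and write $r=r_\lambda$. Put $\alpha_j(x,x')=\varepsilon_j(x')-\lambda^{q^j}\varepsilon_j(x)$ and $v_j=(1,\lambda^{q^{j+1}})$. Then
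\begin{equation}\label{eq:rankone}
X_\lambda\bx=\sum_j\frac{\alpha_j(\bx)}{(\lambda^q-\lambda)^{q^j}}\ \theta_j\otimes v_j.
\end{equation}
On $E_\lambda\cong S+\lambda S$ the functional $\alpha_j$ is the $q^j$-th power map. By the invertibility of the Moore matrix, $\alpha_0,\dots,\alpha_{r-1}$ form a basis of the dual of $E_\lambda\otimes\fqm$.

Let $V_j$ be the image of $\fqm^i\otimes v_j$ in $E_\lambda\otimes\fqm$. The Frobenius map sends $V_j$ onto $V_{j+1}$. Also $V_j+V_{j+1}$ is the whole space, because $v_j$ and $v_{j+1}$ are independent. So $\dim_{\fqm}V_j\ge\lceil r/2\rceil$. A subset of $\{0,\dots,r-1\}$ either contains two consecutive indices or has at most $\lceil r/2\rceil$ elements. Theorem \ref{th:rado} therefore gives $\theta_0,\dots,\theta_{r-1}$ for which the vectors $\theta_j\otimes v_j$ map to a basis of $E_\lambda\otimes\fqm$. With $\theta_j=0$ for $j\ge r$, the map $\overline X_\lambda$ is invertible.

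Thus, for each $\lambda$, $\det\overline X_\lambda$ is a nonzero polynomial in the coordinates of the $\theta_j$. By \eqref{eq:rankone}, each coordinate multiplies a matrix of rank at most one, so this polynomial has degree at most one in each variable. The product of these polynomials over $\Omega$ is nonzero and has degree less than $q^m$ in each variable. Hence it takes a nonzero value over $\fqm$.
\end{proof}

Fix such a choice. We next detect $r_\lambda$ through the characteristic polynomial of $X_\lambda$, as in Mulmuley's rank algorithm \cite{Mul}. We compute that polynomial by a block version of Chistov's method \cite{Chi}.

\begin{lemma}\label{le:Y}
For $1\le r\le2i$ there is an adapted family $Y^{(r)}$ of maps $(\fq^i)^2\to(\fq^i)^2$, of cost at most $8i^4m$, such that $\overline Y^{(r)}_\lambda$ is zero when $r_\lambda<r$, and is multiplication by an element of $\fq^*$ when $r_\lambda=r$.
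\end{lemma}
\begin{proof}
We drop the index $\lambda$ from the maps. Write $\det(1-tX)=\sum_a\chi_at^a$ and put
\[
Z=\sum_{a=0}^{r-1}\chi_aX^{r-a}.
\]
Since $X$ vanishes on $H_\lambda\otimes\fqm$, we have $\det(1-tX)=\det(1-t\overline X)$. By Lemma \ref{le:X}, this polynomial has degree exactly $r_\lambda$. The Cayley--Hamilton theorem gives $\overline Z=0$ if $r_\lambda<r$, and $\overline Z=-\chi_r\ne0$ if $r_\lambda=r$.

We claim that $Z$ has cost at most $8i^4$. Let $\mathcal R=\fqm[t]/(t^{2i})$. View $X$ as an $i\times i$ matrix of $2\times2$ blocks, and let $X_{[a]}$ be its leading $a\times a$ block submatrix, which also has cost at most $2i$. For $1\le a\le i$, let $\Sigma_a$ be the Schur complement of $1-tX_{[a-1]}$ in $1-tX_{[a]}$. It is a $2\times2$ matrix over $\mathcal R$, and
\begin{equation}\label{eq:schur}
\det(1-tX)\,I_2=\prod_{a=1}^i\det(\Sigma_a)\,I_2=\prod_{a=1}^i\Sigma_a\adj(\Sigma_a).
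\end{equation}
For $\bw\in\mathcal R^2$, the pair $\Sigma_a\bw$ is determined, together with an auxiliary $\mathbf u\in(\mathcal R^{a-1})^2$, by
\[
(\mathbf u,\ \bw-\Sigma_a\bw)=t\,X_{[a]}(\mathbf u,\bw).
\]
Comparing the coefficients of $1,t,\dots,t^{2i-1}$ in turn computes $\Sigma_a\bw$ with $2i-1$ applications of $X_{[a]}$. So $\Sigma_a$ has cost at most $2i(2i-1)$.

On $2\times2$ matrices the adjugate is linear and reverses products, and $\adj P_\mu=1-P_\mu$ for all $\mu\in\Omega$. Hence $\adj(\Sigma_a)$ is the corresponding Schur complement for $X^*$, and it satisfies the same bound. By \eqref{eq:schur}, multiplication by $\det(1-tX)$ has cost at most $4i^2(2i-1)$ on $\mathcal R^2$, and at most $4i^3(2i-1)$ on $(\mathcal R^i)^2$. Finally, $Z\bx$ is the coefficient of $t^{r-1}$ in
\[
\det(1-tX)\sum_{l=0}^{2i-1}t^lX^{l+1}\bx.
\]
So $Z$ has cost at most $4i^3(2i-1)+4i^2\le8i^4$. In this computation the input is fed only to $X$, so the restriction of $Z$ to $(\fq^i)^2$ is adapted.

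Let $\sigma$ be the $q$-th power map of $\fqm^i$. Let $\tau\colon\fqm^i\to\fq^i$ apply to each coordinate a fixed $\fq$-linear functional that sends $1$ to $1$. Both maps are constant, $\sigma$ preserves $H_\lambda\otimes\fqm$, and $\tau$ sends it into $H_\lambda$. Define $Y^{(r)}$ as the restriction of $\tau\circ(\sigma\circ Z)^m$ to $(\fq^i)^2$. It is adapted of cost at most $8i^4m$. Whenever $\overline Z$ is multiplication by a scalar $c\in\fqm$, the map $\overline Y^{(r)}$ is multiplication by $\mathrm N_{q^m/q}(c)$. The assertion follows.
\end{proof}

Let $h_S$ be the number of distinct nonzero values of $\dim(S\cap\lambda S)$ for $\lambda\in\Omega$. Clearly $1\le h_S\le i$.

\begin{theorem}\label{th:prescribed}
Let $S$ be any subspace of $\fqm$ of dimension $i$, with $2\le i\le m/2$. For some
\[
N\le18\,i^4m\,\min\{(2i+1)^{h_S},\ qh_S\},
\]
the space $\PG(2N-1,q^m)$ contains an $i$-club of rank $mN$ with head space $S$.
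\end{theorem}
\begin{proof}
The value $0$ of $\dim(S\cap\lambda S)$ occurs, by the proof of Proposition \ref{prop:bound}. So $r_\lambda$ takes $h_S+1$ values, say $\rho_0<\dots<\rho_{h_S}$. We construct adapted families $B_0,\dots,B_{h_S}$ such that $\overline B_l$ is invertible whenever $r_\lambda\le\rho_l$. The last of them has kernel $H_\lambda$ for every $\lambda$, so Proposition \ref{prop:realize} applies to it.

Take $B_0=Y^{(\rho_0)}$ and $N_0=8i^4m$. Suppose that $B=B_{l-1}$ has been constructed with cost at most $N_{l-1}$, and put $Y=Y^{(\rho_l)}$. We give two recursions, one for each term of the minimum.

For the first, let $e=2i+1$ and let $g=\sum_ag_aT^a\in\fq[T]$ be monic and irreducible of degree $e$. Put
\[
B_l=\sum_{a=0}^eg_aB^aY^{e-a}.
\]
If $r_\lambda<\rho_l$, then $\overline Y=0$ and $\overline B_l=\overline B^{\,e}$ is invertible. If $r_\lambda=\rho_l$, then $\overline Y=c\in\fq^*$ and $\overline B_l=c^eg(c^{-1}\overline B)$. This is invertible, because $g$ is irreducible of degree larger than $\dim E_\lambda$.

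To compute $B_l\bx$, first compute $Y\bx,\dots,Y^e\bx$. Then set $\bw_0=\bx$ and $\bw_j=B\bw_{j-1}+g_{e-j}Y^j\bx$, so that $\bw_e=B_l\bx$. The input is fed only to $B$ and $Y$. Hence $B_l$ is adapted of cost at most $N_l=e(N_{l-1}+N_0)$. Solving the recursion gives
\[
N_l\le\Big(1+\frac e{e-1}\Big)e^lN_0\le18\,i^4m\,e^l.
\]

For the second, put $B_l=Y+(1-Y^{q-1})B$. Then $\overline B_l=\overline B$ if $r_\lambda<\rho_l$, and $\overline B_l=\overline Y$ if $r_\lambda=\rho_l$. This family is adapted of cost at most $N_l=N_{l-1}+qN_0$. So $N_{h_S}=(qh_S+1)N_0\le18\,i^4m\,qh_S$.
\end{proof}

\subsection{Choice of the head space}

We finally choose $S$ with $h_S$ small. For $m$ even we use the subspaces that Roth, Raviv and Tamo \cite{RRT} introduced to construct Sidon spaces.

\begin{lemma}\label{le:S}
Let $2\le i<m/2$ and let $h$ be as in Theorem \ref{th:main}. There is an $i$-dimensional subspace $S$ of $\fqm$ with $\dim(S\cap\lambda S)\le h$ for every $\lambda\in\Omega$. In particular $h_S\le h$.
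\end{lemma}
\begin{proof}
\textbf{Case 1:} $m$ is even. Let $K=\F_{q^{m/2}}$ and $\gamma\in\fqm\setminus K$, and take $S$ inside $S'=\{u+\gamma u^q\colon u\in K\}$. Multiplication by $\lambda$ sends $u_1+\gamma u_2$ to $(au_1+bu_2)+\gamma(cu_1+du_2)$, for some $a,b,c,d\in K$. So $\lambda(u+\gamma u^q)\in S'$ if and only if
\[
b^qu^{q^2}+(a^q-d)u^q-cu=0.
\]
If all three coefficients vanish, then $\lambda=a=d=a^q\in\fq$. For $\lambda\in\Omega$ there are therefore at most $q^2$ solutions.

\textbf{Case 2:} $m$ is odd. Let $c=\lceil\min\{\sqrt m,\ m/(m-2i)\}\rceil$, so that $c(c-1)+c(m-2i)\ge m$. Choose $s_1,\dots,s_i\in\fqm$ independently and uniformly, and let $S$ be their span. Fix $T=\la1,\lambda\ra_{\fq}$ with $\lambda\in\Omega$. Call an index $j$ \emph{bad} if $ts_j\in Ts_1+\dots+Ts_{j-1}$ for some nonzero $t\in T$. Given $s_1,\dots,s_{j-1}$, this has probability at most $(q+1)q^{2j-2-m}\le q^{2j-m}$. So the probability of at least $c$ bad indices is at most
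\[
\sum_{\substack{J\subseteq\{1,\dots,i\}\\|J|=c}}\ \prod_{j\in J}q^{2j-m}\le q^{-c(m-2i)-c(c-1)}\prod_{l\ge1}(1-q^{-2l})^{-1}\le\tfrac32\,q^{-m}.
\]
There are fewer than $2q^{m-2}$ subspaces $T$, and the $s_j$ are dependent with probability less than $q^{i-m}\le1/8$. Since $3q^{-2}+1/8<1$, some choice has $\dim S=i$ and at most $c-1$ bad indices for every $T$. For this choice, $\dim(S\cap\lambda S)=2i-\dim(S+\lambda S)\le2(c-1)$. As also $\dim(S\cap\lambda S)\le i$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The upper bound is Proposition \ref{prop:bound}. For $i=1$ it is attained by Corollary \ref{cor:scat}. For $i\ge m/2$ we use the cone construction of \cite{MSZ}: apply Lemma \ref{le:sum} to an $i$-dimensional subspace of $\fqm$ and to the subspace of $\fqm^{k-1}$ given by Corollary \ref{cor:scat}.

Let $2\le i<m/2$. Lemma \ref{le:S} and Theorem \ref{th:prescribed} give an $i$-club of rank $mN$ in $\PG(2N-1,q^m)$ with $2N\le\frac9{10}k_0$. Then $k-2N\ge k_0/10\ge6m$. By Corollary \ref{cor:scat} and Lemma \ref{le:sum}, we obtain an $i$-club of $\PG(k-1,q^m)$ of rank $mN+\lfloor(k-2N)m/2\rfloor=\lfloor km/2\rfloor$.
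\end{proof}

\section{Three-weight rank-metric codes}\label{sec:codes}

An $[n,k]_{q^m/q}$ code is a $k$-dimensional $\fqm$-subspace of $\fqm^n$. The weight of a codeword is the dimension of the $\fq$-span of its entries. Through the duality between clubs and codes described in \cite{MSZ}, Theorem \ref{th:main} solves a minimum length problem.

\begin{corollary}
Let $2\le i\le m-1$ and $k\ge k_0$. Consider the $[n,k]_{q^m/q}$ codes with exactly $q^m-1$ words of weight $m-i$, and with all other nonzero words of weight $m-1$ or $m$. The least length of such a code is $km-\nu(k,m,i)$. In particular, it is $\lceil km/2\rceil$ when $i\le m/2$.
\end{corollary}
\begin{proof}
Let $G$ be a $k\times n$ matrix over $\fqm$. Let $U$ be the orthogonal complement of the $\fq$-span of its columns, for the form $\mathrm{Tr}_{q^m/q}(x\cdot y)$. For $x\ne0$, the trace dual of the span of the entries of $xG$ is $\{c\colon cx\in U\}$. So $xG$ has weight $m-\dim(U\cap\la x\ra_{\fqm})$. Hence $G$ generates a code of the stated kind exactly when $L_U$ is an $i$-club. Moreover $n\ge km-\dim U$, and every $U$ arises from a matrix for which equality holds. Now apply Theorem \ref{th:main}.
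\end{proof}

\section{Conclusion and open problems}

The bound of \cite{MSZ} is exact for all $q$, $m$ and $i$ in large dimension, and it is not exact for infinitely many parameters on the line. We have not determined the maximum rank for every $k$. The following questions remain.

\begin{itemize}
\item What is the least $k$ for which $\nu(k,m,i)$ is attained? We do not expect our thresholds to be optimal. When $m$ is odd, $i$ is just below $m/2$ and $q$ is large, we only obtain $m^{O(\sqrt m)}$.
\item Does Theorem \ref{th:line}(i) hold for every $q$? The conditions are sufficient by Theorem \ref{th:known}, and Lemma \ref{le:cut} holds for all $q$. However, Lemma \ref{le:transl} depends on the complement of the club being small, which is special to $q=2$.
\end{itemize}

\end{document}
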